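\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the optimality of Poisson intensity learning with Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirichenko and van Zanten showed that the posterior of the Sigmoidal Gaussian Cox
Process contracts around a H\"older smooth intensity at the minimax rate, up to a
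logarithmic factor, whatever the degree of smoothness. We give a short,
self-contained proof. The Taylor coefficients of the Gaussian process are rounded to
a grid, and the resulting finite set of functions controls both the numerator and
the denominator in Bayes' formula. No tests, Gaussian isoperimetry or
entropy--small ball duality are needed. The proof also gives a smaller power of
the logarithm and an exponential bound on the posterior mass.

\bigskip
\noindent{\bf Running title:} A short proof of SGCP optimality
\end{abstract}

\section{Introduction}

The Sigmoidal Gaussian Cox Process (SGCP) of \citet{AMM} is a Bayesian model for
the intensity of a spatial Poisson process. A Gaussian process (GP) with a random
length scale is passed through a bounded link function and multiplied by a random
constant. Given $n$ independent point patterns on $[0,1]^d$, an intensity of
smoothness $\beta$ cannot in general be learned faster than $n^{-\beta/(d+2\beta)}$; see
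\citet{Kut}. \citet{KvZ} proved that the SGCP posterior achieves this rate up to a
logarithmic factor, simultaneously for all $\beta>0$. Related results have since
been obtained for covariate-driven processes \citep{GKR,DG} and for Hawkes
processes \citep{MS}.

The proof in \citet{KvZ} builds on two substantial results. One is a general
contraction theorem of \citet{BSZ}, in the tradition of the testing approach of
\citet{GGV}. The other is the analysis of rescaled GPs by \citet{VZ}. There the
entropy of the unit ball of the reproducing kernel Hilbert space (RKHS) is turned
into a small ball estimate by following the length scale through the proofs of
\citet{KL} and \citet{LL}. Sieves are then built from nested RKHS balls and
controlled by the isoperimetric inequality of \citet{Bor}. We know of no proof of
the theorem that avoids this machinery.

The purpose of this paper is to give one. It rests on the observation that the
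sample paths of the GP are analytic, so that discretising them to any precision
$n^{-A}$ costs only logarithmic factors. We discretise the paths themselves, once,
and use the result in two ways. First, at precision $1/n$ the Poisson likelihood of
a path is at most $e$ times that of a grid function lying above it, for every data
set. This replaces the tests. Second, by the pigeonhole principle two independent
paths have a fair chance of being close to the same grid function, and their
difference is a multiple of a copy of the GP. This replaces the small ball theory.
Apart from textbook facts on Poisson processes, normal variables and Fourier
transforms, the only result we quote is Whitney's extension theorem.

The individual devices have precedents. Upper brackets and square roots of
likelihood ratios appear in \citet{WS}, \citet{BSW}, \citet{Wal} and \citet{GV}.
Nets of piecewise Taylor polynomials go back to \citet{KT}, and \citet[Lemma
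4.5]{VZ} use them for the RKHS unit ball. The connection between quantisation and
small ball probabilities is studied by \citet{DFMS}. To move the small ball from the
origin to the truth we follow the usual route, namely the kernel approximation of
\citet[Lemma 4.3]{VZ} and the shift inequality found in \citet{KLL}, and we
include both proofs. Our contribution is to show that a single elementary
discretisation of the paths does all the remaining work.

Section \ref{sec: model} sets up the model and Section \ref{sec: main} states the
theorem. The whole proof is in Section \ref{sec: proof}, and Section \ref{sec: con}
contains some final comments. An appendix, not needed for the proof, shows that two
conditions used tacitly in the original argument cannot be omitted.

\section{The SGCP model}
\label{sec: model}

\subsection{Observation model}

Let $S=[0,1]^d$, and write $\|\cdot\|_p$ for the norm of $L^p(S)$ and
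$\|\cdot\|_\infty$ for the supremum norm on $S$. The data $N^1,\ldots,N^n$ are
independent Poisson processes on $S$ with a common intensity. Expectation under the
true intensity $\lambda_0$ is denoted by $\EE_{\lambda_0}$. The superposition
$N=N^1+\cdots+N^n$ is then a Poisson process with intensity $n\lambda_0$.

\subsection{Prior model}

Under the prior, $\lambda(t)=\lambda^*\sigma(g(t))$. Given an inverse length scale
$\ell>0$, the function $g$ is a centred GP with continuous paths and covariance
\begin{equation}\label{eq: cov}
\EE\, g(s)g(t)=\int e^{-i\ell\ip{\xi,t-s}}\mu(\xi)\,d\xi,
\qquad\text{where}\quad V:=\int e^{\delta\|\xi\|}\mu(\xi)\,d\xi<\infty
\end{equation}
for some $\delta>0$. The spectral density $\mu$ is bounded away from zero near the
origin. The density of $\ell$ satisfies
\begin{equation}\label{eq: ell}
C_1x^p\exp(-D_1x^d\log^qx)\le p_\ell(x)\le C_2x^p\exp(-D_2x^d\log^qx)
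\end{equation}
for all large $x$, where $C_1,C_2,D_1,D_2>0$ and $p,q\ge0$. The multiplier
$\lambda^*$ has a positive, continuous density, and for some $C_0,c_0,\kappa>0$,
\begin{equation}\label{eq: star}
\PP(\lambda^*>x)\le C_0e^{-c_0x^\kappa},\qquad x>0.
\end{equation}
The link $\sigma:\RR\to(0,1)$ is smooth and increasing, with a smooth inverse on
$(0,1)$, and $\sqrt\sigma$ is Lipschitz with constant $c$. Hence $\sigma$ is
Lipschitz with constant $2c$.

These are the assumptions of \citet{KvZ}, with two points made explicit. The
existence of a smooth inverse on $(0,1)$ is asserted and used in their Section 4.1.
The lower bound on $\mu$ enters their proof through \citet[Lemma 4.3]{VZ}. What they
state is that $\mu$ decreases along rays. This implies the lower bound if $\mu$ is
continuous at the origin or isotropic, or if $d=1$, but not in general. We do not
need this monotonicity. The appendix shows that the theorem is false if either of
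the two conditions is left out.

\subsection{Full hierarchical model}

To draw from the prior $\Pi$, one draws $\ell$, then $g$ given $\ell$, and
independently $\lambda^*$, and sets $\lambda=\lambda^*\sigma(g)$. In terms of the
likelihood ratio
\[
L(\lambda)=\exp\Big(\int_S\log\frac{\lambda}{\lambda_0}\,dN-n\int_S(\lambda-\lambda_0)\Big),
\]
the posterior is
\[
\Pi(B\given N^1,\ldots,N^n)=\frac1D\int_BL\,d\Pi,\qquad D=\int L\,d\Pi .
\]

\section{Main result}
\label{sec: main}

Let $\underline\beta$ be the largest integer strictly below $\beta$. The class
$C^\beta(S)$ consists of the functions with continuous partial derivatives up to
order $\underline\beta$, those of order $\underline\beta$ being H\"older with
exponent $\beta-\underline\beta$. Put
\[
\nu=\max\{d+1,q\},\qquad \rho=\frac{\nu\beta}{d+2\beta}+\frac{\nu-q}{2}.
\]

\begin{theorem}\label{thm: main}
Let $\beta>0$ and let $\lambda_0\in C^\beta(S)$ be strictly positive. If $M$ is
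large enough, then for all large $n$,
\[
\EE_{\lambda_0}\Pi\Big(\lambda:\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\ge
Mn^{-\frac{\beta}{d+2\beta}}\log^\rho n\,\Big|\,N^1,\ldots,N^n\Big)
\le\exp\big(-n^{\frac{d}{d+2\beta}}\big).
\]
\end{theorem}

Theorem 3.1 of \citet{KvZ} says that the left side tends to zero for some
$\rho>0$. Their proof gives the exponent $2\nu\beta/(d+2\beta)+(d+1)/2$, which is
larger than ours. For $q\le d+1$, our exponent is the one that \citet{VZ} obtain in
density estimation and regression. The theorem covers the standard SGCP, with the
squared exponential kernel, the logistic link, and gamma priors on $\ell^d$ and
$\lambda^*$.

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof}

We begin with a finite sample inequality that holds for any prior $\Pi$ on the
strictly positive continuous functions. Write $m=\min_S\lambda_0>0$.

\begin{theorem}\label{thm: general}
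Let $\UU$ be a finite set of positive, bounded, measurable functions on $S$, and let
$\FF=\{\lambda:\lambda\le u\le\lambda+1/n\text{ for some }u\in\UU\}$. Then for
$\eps>0$ and $0<\eta\le m/2$,
\begin{multline}\label{eq: general}
\Big(\EE_{\lambda_0}\Pi\big(\lambda:\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\ge\eps\given N^1,\ldots,N^n\big)\Big)^3\\
\le\frac{e^{2n\eta^2/m}}{\Pi(\lambda:\|\lambda-\lambda_0\|_\infty\le\eta)}
\Big(\sqrt{\Pi(\FF^c)}+|\UU|\,e^{1-n\eps^2/4}\Big)^2 .
\end{multline}
\end{theorem}

\begin{proof}
For bounded $f>0$ we have the Poisson identity
$\EE_{\lambda_0}\exp(\int\log f\,dN)=\exp(n\int(f-1)\lambda_0)$. It gives
$\EE_{\lambda_0}L(\lambda)=1$ and
\[
\EE_{\lambda_0}\sqrt{L(\lambda)}=e^{-n\|\sqrt\lambda-\sqrt{\lambda_0}\|_2^2/2},\qquad
\EE_{\lambda_0}\frac1{L(\lambda)}=e^{n\int(\lambda-\lambda_0)^2/\lambda}.
\]
Let $B=\{\|\lambda-\lambda_0\|_\infty\le\eta\}$. By Cauchy--Schwarz,
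$\Pi(B)^2\le D\int_BL^{-1}d\Pi$. Since $\lambda\ge m/2$ on $B$, it follows that
\begin{equation}\label{eq: den}
\EE_{\lambda_0}D^{-1}\le e^{2n\eta^2/m}/\Pi(B).
\end{equation}

Let $R$ be the integral of $L\,d\Pi$ over
$\{\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\ge\eps\}$. Suppose that $\lambda$ lies in this
set and $\lambda\le u\le\lambda+1/n$. Then $L(\lambda)\le eL(u)$, directly from the
formula for $L$. Also $\|\sqrt u-\sqrt\lambda\|_2^2\le1/n$, so $u$ satisfies
$\|\sqrt u-\sqrt{\lambda_0}\|_2^2\ge\eps^2/2-1/n$. Summing over the $u\in\UU$ with
this last property, we get
\[
\sqrt R\le\Big(\int_{\FF^c}L\,d\Pi\Big)^{1/2}+\sum_u\sqrt{eL(u)},
\]
and so, by Jensen's inequality for the first term,
\[
\EE_{\lambda_0}\sqrt R\le\sqrt{\Pi(\FF^c)}+|\UU|\,e^{1-n\eps^2/4}.
\]
Finally, $R/D\le1$, so H\"older's inequality gives
\[
\EE_{\lambda_0}(R/D)\le\EE_{\lambda_0}(R/D)^{1/3}\le
(\EE_{\lambda_0}\sqrt R)^{2/3}(\EE_{\lambda_0}D^{-1})^{1/3}.\qedhere
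\]
\end{proof}

We will apply this inequality with the sequences
\begin{gather*}
a=a_n=(n/\log^\nu n)^{1/(d+2\beta)},\qquad \delta_n=a^{-\beta},\qquad
H_n=n\delta_n^2=a^d\log^\nu n,\\
\eps_n=\delta_n(\log n)^{(\nu-q)/2}=n^{-\beta/(d+2\beta)}\log^\rho n .
\end{gather*}
From now on $n$ is large, and $C$ denotes a constant that depends only on the
prior, $\beta$ and $\lambda_0$ and may change from line to line.

\subsection{Discretisation of the Gaussian process}

Let $I$ be an isonormal process on the complex space $L^2(\mu)$, regarded as a real
Hilbert space. Thus $I$ is real-linear and the $I(\psi)$ are centred and jointly
normal, with $\EE I(\psi)I(\psi')={\rm Re}\int\psi\overline{\psi'}\mu$. With
$e_t(\xi)=e^{i\ip{\xi,t}}$, the process $g_\ell(t)=I(e_{\ell t})$ has covariance
\eqref{eq: cov}. Its continuous version therefore has the law of $g$ given $\ell$.
Fix $A=2+1/\kappa$.

\begin{lemma}\label{lem: net}
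For all large $n$ and every $r\in[1,n]$ there is a finite set $\GG_r$ of piecewise
polynomials on $S$ such that $\log|\GG_r|\le Cr^d\log^{d+1}n$ and
\[
\PP\Big(\min_{f\in\GG_r}\|g_\ell-f\|_\infty>n^{-A}\Big)\le e^{-n}
\qquad\text{for every }\ell\in(0,r].
\]
\end{lemma}

\begin{proof}
Partition $S$ into $J^d$ cubes of side $1/J$, where
$J=\lceil8\sqrt d\,r/\delta\rceil\le Cr$. Write the points of the cube with lower
corner $s$ as $t=s+x/J$, with $x\in[0,1]^d$. For multi-indices $k$, with
$|k|=k_1+\cdots+k_d$, we have
\[
e_{\ell t}=\sum_k\psi_{s,k}\,x^k,\qquad
\psi_{s,k}(\xi)=e_{\ell s}(\xi)\frac{(i\ell\xi/J)^k}{k!}.
\]
Applying $y^j/j!\le e^y$ in each coordinate gives
\[
|\psi_{s,k}(\xi)|\le4^{-|k|}\exp\Big(\frac{4\ell}{J}\sum_j|\xi_j|\Big)\le4^{-|k|}e^{\delta\|\xi\|/2}.
\]
So the expansion converges in $L^2(\mu)$, and $X_{s,k}=I(\psi_{s,k})$ is centred
normal with variance at most $V16^{-|k|}$. In particular $\sum_k|X_{s,k}|<\infty$
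almost surely, and by continuity $g_\ell(t)=\sum_kX_{s,k}x^k$ throughout the cube.
By the normal tail bound,
\begin{equation}\label{eq: coef}
|X_{s,k}|\le n2^{-|k|}\qquad\text{for all }s\text{ and }k,
\end{equation}
except on an event of probability at most
$2J^d\sum_k\exp(-n^24^{|k|}/(2V))\le e^{-n}$.

Put $\tau=n^{-2A-2}$. Let $\GG_r$ consist of the functions that on each cube have
the form $\sum_kc_{s,k}x^k$, with $c_{s,k}\in\tau\ZZ$ and $|c_{s,k}|\le n2^{-|k|}$.
Only coefficients with $|k|\le\log_2(n/\tau)$ can be nonzero. There are at most
$CJ^d\log^dn$ of these, and each takes at most $1+2n/\tau$ values. This gives the
bound on $|\GG_r|$. If \eqref{eq: coef} holds, then rounding each $X_{s,k}$ towards
zero to a multiple of $\tau$ produces an $f\in\GG_r$ with
\[
\|g_\ell-f\|_\infty\le\sum_k\min\{\tau,n2^{-|k|}\}
\le\sqrt{n\tau}\sum_k2^{-|k|/2}\le n^{-A}.\qedhere
\]
\end{proof}

\subsection{Prior mass condition}

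We show that
\begin{equation}\label{eq: mass}
\Pi(\lambda:\|\lambda-\lambda_0\|_\infty\le C\delta_n)\ge e^{-CH_n}.
\end{equation}
Fix $\ell\in[a,2a]$ for the moment. By Lemma \ref{lem: net}, some $f\in\GG_{2a}$ is
within $n^{-A}$ of $g_\ell$ with probability at least $1/(2|\GG_{2a}|)$. If
$g_\ell'$ is an independent copy, then $g_\ell-g_\ell'$ has the law of
$\sqrt2\,g_\ell$. Since $2n^{-A}\le\delta_n$, we obtain
\begin{equation}\label{eq: ball}
\PP(\|g_\ell\|_\infty\le\delta_n)\ge\PP(\|g_\ell-g_\ell'\|_\infty\le2n^{-A})
\ge(2|\GG_{2a}|)^{-2}\ge e^{-CH_n}.
\end{equation}

It remains to move this ball to the truth. Put $b_0=2\|\lambda_0\|_\infty$ and
$w_0=\sigma^{-1}(\lambda_0/b_0)$. As $\lambda_0/b_0$ takes values in a compact subset
of $(0,1)$, we have $w_0\in C^\beta(S)$. By Whitney's theorem \citep[Chapter
VI]{Stein}, every function in $C^\beta(S)$ is the restriction of a compactly
supported function in $C^\beta(\RR^d)$, and we extend $w_0$ in this way. Choose a
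real Schwartz function $\varphi$ whose Fourier transform
$\hat\varphi(\xi)=\int e^{-i\ip{\xi,y}}\varphi(y)\,dy$ equals $1$ near the origin and is
supported in a ball on which $\mu$ is bounded away from zero. Set
\[
h(t)=\int w_0(t-y/\ell)\varphi(y)\,dy .
\]
The kernel $\varphi$ has integral $1$ and all its other moments vanish, so Taylor's
formula gives $\|h-w_0\|_\infty\le C\ell^{-\beta}\le C\delta_n$. By Fourier inversion,
\[
h(t)=\int e_{\ell t}\,\overline\psi\,\mu,\qquad\text{where}\quad
\overline{\psi(\xi)}=\Big(\frac{\ell}{2\pi}\Big)^d\,\frac{\hat w_0(\ell\xi)\hat\varphi(\xi)}{\mu(\xi)}
\]
and $\psi=0$ off the support of $\hat\varphi$. Hence $U=I(\psi)$ satisfies
$\EE Ug_\ell(t)=h(t)$, and by Plancherel's theorem its variance is
\[
v=\int|\psi|^2\mu\le C\ell^{2d}\int|\hat w_0(\ell\xi)|^2\,d\xi\le C\ell^d\le CH_n .
\]
Reweighting $\PP$ by the density $e^{-U-v/2}$ leaves $g_\ell$ Gaussian with the same
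covariance and changes its mean to $-h$. Since $(g_\ell,U)$ and $(-g_\ell,-U)$ have
the same law,
\begin{align*}
\PP(\|g_\ell-h\|_\infty\le\delta_n)
&=\EE\, e^{-U-v/2}\,1\{\|g_\ell\|_\infty\le\delta_n\}\\
&=e^{-v/2}\,\EE\cosh(U)\,1\{\|g_\ell\|_\infty\le\delta_n\}\ge e^{-CH_n},
\end{align*}
where the last step uses $\cosh\ge1$ and \eqref{eq: ball}.

This bound is uniform in $\ell\in[a,2a]$, and that interval has prior probability at
least $e^{-CH_n}$ by \eqref{eq: ell}. Thus
$\PP(\|g-w_0\|_\infty\le C\delta_n)\ge e^{-CH_n}$. Independently,
$|\lambda^*-b_0|\le\delta_n$ with probability at least $\delta_n/C\ge e^{-H_n}$. Now
\eqref{eq: mass} follows from
\[
\|\lambda^*\sigma(g)-\lambda_0\|_\infty\le|\lambda^*-b_0|+2cb_0\|g-w_0\|_\infty .
\]

\subsection{Entropy and remaining mass}

For a constant $K\ge1$, let $r=Ka(\log n)^{(\nu-q)/d}$. Then $r\le n$ for large $n$,
and $r^d\log^qn=K^dH_n$. In Theorem \ref{thm: general} we take
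\[
\UU=\Big\{b\,\sigma(f)+\frac1{2n}\ :\ f\in\GG_r,\ b\in n^{-2}\ZZ\cap[0,n^{1/\kappa}]\Big\}.
\]
By Lemma \ref{lem: net},
\begin{equation}\label{eq: entropy}
\log|\UU|\le Cr^d\log^\nu n=CK^dn\eps_n^2 .
\end{equation}

Suppose that $\lambda^*\le n^{1/\kappa}$ and $\|g-f\|_\infty\le n^{-A}$ for some
$f\in\GG_r$. Let $b$ be $\lambda^*$ rounded down to a multiple of $n^{-2}$. Then
$\|\lambda^*\sigma(g)-b\sigma(f)\|_\infty\le(1+2c)n^{-2}\le1/(2n)$, so
$\lambda^*\sigma(g)\in\FF$. By \eqref{eq: ell} we have
$\PP(\ell>r)\le\exp(-D_2r^d\log^qr/2)$, and $\log r\ge\log a\ge(\log n)/C$. Together
with \eqref{eq: star} and Lemma \ref{lem: net} this gives
\begin{equation}\label{eq: remain}
\Pi(\FF^c)\le\PP(\ell>r)+\PP(\lambda^*>n^{1/\kappa})+e^{-n}
\le e^{-K^dH_n/C}+C_0e^{-c_0n}+e^{-n}.
\end{equation}

\subsection{Completion of the proof}

Apply Theorem \ref{thm: general} with $\eps=M\eps_n$ and with $\eta$ equal to the
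radius $C\delta_n$ in \eqref{eq: mass}. The fraction in \eqref{eq: general} is at
most $e^{C_*H_n}$, for a constant $C_*$ that does not depend on $K$ or $M$. Since
$H_n\to\infty$ and $H_n=o(n)$, we can choose $K$ in \eqref{eq: remain} so that
$\Pi(\FF^c)\le e^{-(C_*+4)H_n}$ for large $n$. By \eqref{eq: entropy} and
$n\eps_n^2\ge H_n$, every sufficiently large $M$ then satisfies
$|\UU|e^{1-M^2n\eps_n^2/4}\le e^{-(C_*+4)H_n/2}$. So the right side of
\eqref{eq: general} is at most $4e^{-4H_n}\le e^{-3H_n}$. As
$H_n\ge n^{d/(d+2\beta)}$, the theorem follows. \qed

\section{Concluding remarks}
\label{sec: con}

The set $\GG_r$ serves every length scale $\ell\le r$ at once, because only upper
bounds on the variances of the Taylor coefficients enter its construction. This is
why the proof needs no comparison between the RKHSs of different length scales, and
hence no monotonicity of $\mu$. The bound in Theorem \ref{thm: main} is summable in
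$n$, so the posterior also contracts almost surely.

The method is tied to very smooth priors. For a GP of finite smoothness, such as a
Mat\'ern process, discretising at precision $1/n$ costs a power of $n$, and Theorem
\ref{thm: general} would not give the optimal rate. We make no claim that the
exponent $\rho$ is sharp.

\appendix
\section{The conditions on $\sigma^{-1}$ and $\mu$}

A smooth, strictly increasing link with $\sqrt\sigma$ Lipschitz may have range
$(1/3,2/3)$. Every prior draw then satisfies $\max\lambda\le2\min\lambda$, and the
posterior is inconsistent at any continuous $\lambda_0$ that violates this
inequality. So the condition on $\sigma^{-1}$ cannot be deleted.

We next show that decrease along rays cannot replace the lower bound on $\mu$. Take
$d=2$, the logistic link, standard exponential $\lambda^*$ and $\ell^2$, and
\[
\mu(\xi)=\exp\big(-\|\xi\|-\|\xi\|/|\xi_1|\big),\qquad
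\lambda_0(t)=1+100\,(t_2-\tfrac12)_+^3 ,
\]
with $\mu(\xi)=e^{-\|\xi\|}$ on the null set $\xi_1=0$. Then $\mu$ strictly decreases
along every ray and $\lambda_0\in C^3(S)$, so the claimed rate would be $n^{-3/8}$ up
to logarithms. We show that the posterior mass of the larger ball
$B_n=\{\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\le\eps\}$, with $\eps=n^{-0.36}$, tends to
zero.

Let $\chi\ge0$ be smooth, supported in $Q=[1/3,2/3]^2$ and positive at its centre.
Put $\omega=n^{0.005}$ and $T(f)=\int f(t)\chi(t)e^{-i\omega t_2}\,dt$. Then
$\EE|T(g_\ell)|^2=\int|\hat\chi(\ell\xi+(0,\omega))|^2\mu(\xi)\,d\xi$. Where
$\|\ell\xi+(0,\omega)\|\le\sqrt\omega$ we have $\|\xi\|/|\xi_1|\ge\sqrt\omega-1$, and
elsewhere $|\hat\chi|$ is smaller than any negative power of $\omega$. Hence
$\EE|T(g_\ell)|^2\le n^{-5}$ for large $n$, uniformly in $\ell$. Moreover
$\EE\|g\|_4^j\le\EE|g(0)|^j$ for $j\ge4$ by Jensen's inequality, so $\|g\|_4$ has
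sub-Gaussian tails. Outside an event of prior probability at most $\exp(-n^{1.01})$
we therefore have
\begin{equation}\label{eq: typical}
\lambda^*\le n^2,\qquad\|g\|_4\le n^{0.51},\qquad|T(g)|\le1/n .
\end{equation}

Suppose that \eqref{eq: typical} holds and $\lambda\in B_n$, with $n$ large. Then
$\lambda^*\ge3$, because $\lambda_0>4$ on an open set. On $Q$ we have
$1\le\lambda_0\le2$, so
$w=\sigma^{-1}(\lambda_0/\lambda^*)=\log\lambda_0-\log(\lambda^*-\lambda_0)$ lies between
$-2\log n$ and $\log2$. Since $(\log\sigma)'$ is bounded away from zero on
$(-\infty,2]$, we get $\min\{|g-w|,1\}\le C|\sqrt\lambda-\sqrt{\lambda_0}|$ on $Q$.
H\"older's inequality on the set $\{|g-w|>1\}$, which has measure at most $C\eps^2$,
gives
\[
\int_Q|g-w|\le C\eps+C\eps^{3/2}n^{0.51}\le Cn^{-0.03},
\]
and thus $|T(w)|\le Cn^{-0.03}$. On the other hand, $w$ is a $C^2$ function of $t_2$
whose third derivative jumps by at least $600$ at $t_2=1/2$. On either side of that
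point its derivatives of orders one to five are bounded uniformly in
$\lambda^*\ge3$. Five integrations by parts give
$|T(w)|\ge\omega^{-4}/C-C\omega^{-5}\log n$, which is of order $n^{-0.02}$. This is a
contradiction, so $\Pi(B_n)\le\exp(-n^{1.01})$.

The argument for \eqref{eq: den}, applied to a set $\{1/C\le\lambda\le C\}$ of
positive prior mass, shows that $\EE_{\lambda_0}D^{-1}\le e^{Cn}$. Bounding the
posterior probability by its square root and using Cauchy--Schwarz, we conclude that
\[
\EE_{\lambda_0}\Pi(B_n\given N^1,\ldots,N^n)\le\big(\Pi(B_n)\,\EE_{\lambda_0}D^{-1}\big)^{1/2}\to0 .
\]

\end{document}
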